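\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[top=22mm, bottom=23mm, left=22mm, right=22mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\title{The order of magnitude of multicolour Erd\H{o}s--Rogers\\ functions and Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Erd\H os--Rogers function $f_{s,t}(n)$ is the size of the largest $K_s$-free vertex set guaranteed in an $n$-vertex $K_t$-free graph. Its order of magnitude has recently been found for $t=s+1$ and for $(s,t)=(2,4)$, and it is known for no other pair. We determine, up to a constant factor, the multicolour Erd\H os--Rogers function of every finite list of such pairs. In particular, if $t_1,\dots,t_k\in\{3,4\}$ and $R=\sum_i(t_i-2)$, then the Ramsey number $r(t_1,\dots,t_k,\ell)$ has order $\ell^{R+1}/(\log \ell)^R$. For example, $r(4,4,\ell)=\Theta(\ell^5/\log^4\ell)$. The main step is to construct clique-free graphs whose $K_s$-free sets are governed by very few containers of optimal density.
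\end{abstract}

\section{Introduction}

Let $2\leq s<t$. Following Erd\H os and Rogers \cite{ER62}, we write $f_{s,t}(n)$ for the largest $m$ such that every $K_t$-free graph on $n$ vertices has $m$ vertices spanning no $K_s$. For $s=2$ this is the inverse of the off-diagonal Ramsey number $r(t,\ell)$.

There are two cases in which this function is now known up to a constant factor. The first is $t=s+1$. For $s=2$ the answer goes back to Ajtai, Koml\'os and Szemer\'edi \cite{AKS80} and Kim \cite{Kim95}. For larger $s$, the exponent was found by Wolfovitz \cite{Wol13} and by Dudek, Retter and R\"odl \cite{DRR14}, and Morris, Sahasrabudhe and Verstra\"ete \cite{MSV26} proved that $f_{s,s+1}(n)=\Theta(\sqrt{n\log n})$, taking the lower bound from \cite{JMRS21}. The second case is $(s,t)=(2,4)$. Here Mattheus and Verstra\"ete \cite{MV24} found the exponent, and Chen \cite{Chen26} showed that $r(4,\ell)=\Theta(\ell^3/\log^2\ell)$.

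For all other pairs a gap remains. Janzer and Sudakov \cite{JS} extended the bound of Mattheus and Verstra\"ete to $f_{s,s+2}(n)\leq n^{(2s-3)/(4s-5)+o(1)}$. Brada\v c \cite{Bra26} determined the exponent of $f_{2,t}$ for every $t$, and Brada\v c, Janzer and Sarkar \cite{BJS26} showed that $f_{s,t}(n)\leq n^{s/(2t-s)+o(1)}$. When $s\geq 3$ and $t\geq s+2$, these bounds differ by a power of $n$ from the lower bounds of Sudakov \cite{Sud05} and their refinement in \cite{BJS26}.

This paper concerns several colours. The Ramsey number $r(t_1,\dots,t_k,\ell)$ is the least $n$ such that every colouring of the edges of $K_n$ with $k+1$ colours has a $K_{t_i}$ in some colour $i\leq k$ or a $K_\ell$ in the last colour. For fixed $t_1,\dots,t_k\geq 3$ it is $O(\ell^{R+1}/(\log\ell)^R)$, where $R=\sum_i(t_i-2)$; see \cite{HW20}. Alon and R\"odl \cite{AR05} obtained lower bounds by superimposing random copies of graphs with few large independent sets. This gives the right power of $\ell$ for triangles, and the method was later applied to larger cliques \cite{HW20,MV24}. These bounds all miss the upper bound by a power of $\log\ell$. Knowing the one-colour answer exactly does not close the gap, because a union bound over all maximal independent sets of an extremal graph is too expensive.

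We work with the corresponding Erd\H os--Rogers function. For $\bs=(s_1,\dots,s_k)$ and $\bt=(t_1,\dots,t_k)$ with $2\leq s_i<t_i$, let $f_{\bs,\bt}(n)$ be the largest $m$ with the following property. Whenever $G_1,\dots,G_k$ are graphs on a common set of $n$ vertices and each $G_i$ is $K_{t_i}$-free, some set of $m$ vertices is $K_{s_i}$-free in $G_i$ for all $i$ at once. (Liu, Luo and Ouyang \cite{LLO25} study a different variant, in which the set must avoid $K_s$ in the union of the graphs. The two agree for $s=2$.) Call a pair $(s,t)$ \emph{admissible} if $t=s+1$ or $(s,t)=(2,4)$. Our main result settles every list of admissible pairs.

\begin{theorem}\label{thm:main}
Let $(s_1,t_1),\dots,(s_k,t_k)$ be admissible pairs and let $R=\sum_i(t_i-s_i)$. Then
$$f_{\bs,\bt}(n)=\Theta\left(n^{\frac{1}{R+1}}(\log n)^{\frac{R}{R+1}}\right).$$
\end{theorem}

When every $s_i$ equals $2$, we have $f_{\bs,\bt}(n)<\ell$ exactly when $r(t_1,\dots,t_k,\ell)>n$. Hence we obtain the following.

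\begin{corollary}\label{cor:ramsey}
Let $t_1,\dots,t_k\in\{3,4\}$ and $R=\sum_i(t_i-2)$. Then
$$r(t_1,\dots,t_k,\ell)=\Theta\left(\frac{\ell^{R+1}}{(\log \ell)^{R}}\right).$$
\end{corollary}

For instance, $r(3,4,\ell)=\Theta(\ell^4/\log^3\ell)$ and $r(4,4,\ell)=\Theta(\ell^5/\log^4\ell)$. The case $k=1$ of Theorem \ref{thm:main} consists of the results of \cite{MSV26} and \cite{Chen26}. Two very recent preprints treat $r(3,3,\ell)$ \cite{R33} and mixed off-diagonal Ramsey numbers \cite{Mixed}. We know them only by their titles, and claim no priority for cases of Corollary \ref{cor:ramsey} that they may settle.

We stress that Theorem \ref{thm:main} does not narrow the polynomial gap for $f_{s,s+2}$ with $s\geq3$. We were not able to do that, and the exponent of $f_{3,5}$ remains open. The concluding remarks explain why our formula cannot extend to these pairs.

\section{The proof}

Logarithms are natural unless a base is shown, and we omit roundings that do not affect the argument. The \emph{density} of a set of vertices is the proportion of all vertices that it contains. We use three standard tail bounds. Let $X$ be a sum of independent random variables with values in $[0,c]$, and suppose that $\mathbb{E}X\leq\xi$. Then $\mathbb{P}(X\geq2\xi)\leq e^{-\xi/3c}$ and $\mathbb{P}(X\leq \mathbb{E}X/2)\leq e^{-\mathbb{E}X/8c}$. If $c=1$, then also $\mathbb{P}(X\geq 2\xi+y)\leq 2^{-y}$ for all $y\geq0$.

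The lower bound in Theorem \ref{thm:main} is a short induction based on the following result, formerly a conjecture of Ajtai, Erd\H os, Koml\'os and Szemer\'edi.

\begin{proposition}[\cite{OAI26}]\label{prop:AEKS}
For every $\omega\geq4$ there is $c_\omega>0$ such that every $K_\omega$-free graph with $n$ vertices and average degree $d\geq2$ has an independent set of size at least $c_\omega n(\log d)/d$.
\end{proposition}

It follows that a $K_\omega$-free graph with maximum degree at most $D$, where $D\geq 3$, has an independent set of size $\Omega_\omega(n(\log D)/D)$. (If the average degree is below $3$, use Tur\'an's theorem.)

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
We allow arbitrary pairs with $s_i\leq t_i$. We show by induction on $R$ that there is a constant $C$ such that, for $m\geq3$, any $n\geq Cm(m/\log m)^R$ vertices include $m$ vertices which are $K_{s_i}$-free in $G_i$ for all $i$. This is trivial for $R=0$.

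Let $R\geq1$, and ignore the colours with $s_i=t_i$. Put $D=C'm(m/\log m)^{R-1}$ for a large constant $C'$. If a vertex has at least $D$ neighbours in some $G_i$, then that neighbourhood is $K_{t_i-1}$-free in $G_i$ and the induction hypothesis applies to it. Otherwise $\bigcup_iG_i$ has maximum degree at most $kD$. By Ramsey's theorem its clique number is bounded in terms of $\bt$. It therefore has an independent set of size $\Omega(n(\log m)/D)$, which is at least $m$ when $C$ is large.
\end{proof}

For the upper bound, let $m$ be a large integer and put
$$L=\log m,\qquad p=L/m.$$
Our key lemma provides two families of containers. Those in the first family have the best possible density and are very few. Those in the second are as numerous as the $K_s$-free sets of size $O(m)$, but their density is smaller by a power of $m$.

\begin{lemma}\label{lem:key}
Let $(s,t)$ be admissible and let $r=t-s$. There is a constant $C$ such that for all large $m$ there exist a $K_t$-free graph $G$ and families $\cC,\cD$ of subsets of $V(G)$ with the following properties.
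\begin{enumerate}
\item $|\cC|\leq e^m$, and every member of $\cC$ has density at most $Cp^r$.
\item $|\cD|\leq m^{Cm}$, and every member of $\cD$ has density at most $m^{-r-1/4}$.
\item Every $K_s$-free set in $G$ either is contained in a member of $\cD$ or has at least $m/C$ vertices in some member of $\cC$.
\end{enumerate}
\end{lemma}

The lemma is proved in Sections \ref{sec:consecutive} and \ref{sec:K4}. Once we have it, the random superposition of Alon and R\"odl \cite{AR05} loses only a constant factor.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Let $r_i=t_i-s_i$, and let $G_i,\cC_i,\cD_i$ be given by Lemma \ref{lem:key} for $(s_i,t_i)$, with a common integer constant $C$. Choose independent uniformly random maps $\phi_i\colon[n]\to V(G_i)$. Join $x,y\in[n]$ in $G_i'$ if $\phi_i(x)\phi_i(y)\in E(G_i)$. Each $G'_i$ is $K_{t_i}$-free.

Put $u=4Cm$ and $J=2^{k+2}C^2$. Suppose that a set $S$ of size $2^ku$ is $K_{s_i}$-free in $G_i'$ for all $i$. Then $\phi_i(S)$ is $K_{s_i}$-free in $G_i$. Apply the third property to it repeatedly, each time removing the vertices that lie in the member of $\cC_i$ found. There are at most $2^ku/(m/C)=J$ removals. Hence $\phi_i(S)\subset X_i\cup Y_i$, where $X_i$ is a union of $J$ members of $\cC_i$ (repetitions allowed) and $Y_i\in\cD_i$. By the pigeonhole principle there is a set $U\subset S$ of size $u$ such that, for each $i$, either $\phi_i(U)\subset X_i$ or $\phi_i(U)\subset Y_i$.

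Now fix $U\subset [n]$ of size $u$. The probability that $\phi_i(U)$ lies in a union of $J$ members of $\cC_i$ or in a member of $\cD_i$ is at most
$$e^{Jm}(JCp^{r_i})^u+m^{Cm}m^{-(r_i+1/4)u}\leq (Kp^{r_i})^u$$
for a constant $K$, since $Cm=u/4$ and $1/m\leq p$. These events are independent for different $i$. So the probability that a set $S$ as above exists is at most
$$\binom nu(K^kp^R)^u\leq\left(\frac{enK^kp^R}{u}\right)^u,$$
which is less than $1$ if $n\leq up^{-R}/(3K^k)$. Thus there is a constant $c>0$ such that $f_{\bs,\bt}(n)<2^{k+2}Cm$ whenever $n\leq cm^{R+1}/(\log m)^R$. Taking the least such $m$ completes the proof.
\end{proof}

\subsection{The pairs $(s,s+1)$}\label{sec:consecutive}

We use a variant of the construction of Morris, Sahasrabudhe and Verstra\"ete \cite{MSV26}. Theirs combines the random blocks of Gowers and Janzer \cite{GJ20} with the superposition of two blow-ups due to Hefty, Horn, King and Pfender \cite{HHKP25}. The new point is Lemma \ref{lem:close}, which shows that concentration on a single neighbourhood is the only obstruction to finding a $K_s$.

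Let $M=m^{7/4}$, $A=10e^{3s}$ and $b=AmL$. We call the elements of $[M]$ \emph{labels}. A \emph{system} is a sequence of random \emph{blocks} $B_1,\dots,B_b\subset[M]$, each divided into $s$ parts. Independently for each label and each $j$, the label is put into any given part of $B_j$ with probability $1/m$, and is left out of $B_j$ with probability $1-s/m$.

The \emph{star} $N(u)$ of a label $u$ consists of $u$ and all labels which share a block with it. Two labels are \emph{close} if they lie in a common star; in particular, a label is close to itself. We define $N_j(u)$ and \emph{$j$-close} in the same way, using only $B_1,\dots,B_{j-1}$.

Define a graph $\Lambda$ on $[M]$ as follows. The pair $yz$ is an edge of \emph{rank} $j$ if $y$ and $z$ lie in different parts of $B_j$, they are not $j$-close, and
$$N_j(y)\cap B_j=\{y\},\qquad N_j(z)\cap B_j=\{z\}.$$
A pair has at most one rank, since an edge of rank $j$ is $j'$-close for all $j'>j$.

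Now take two independent systems, and use superscripts $1$ and $2$ to distinguish them. The graph $G$ has vertex set $[M]^2$. The vertices $(y_1,y_2)$ and $(z_1,z_2)$ form an edge of the \emph{first kind} if $y_1z_1\in E(\Lambda^1)$ and $y_2,z_2$ are not close in the second system. Edges of the \emph{second kind} are defined symmetrically.

\begin{lemma}\label{lem:free1}
$G$ is $K_{s+1}$-free.
\end{lemma}

\begin{proof}
Let $xyz$ be a triangle in $\Lambda$ in which $yz$ has the largest rank, say $j$. If both other edges had smaller rank, then $y$ and $z$ would be $j$-close. So we may assume that $xy$ has rank $j$, and hence that $x\in B_j$. If $xz$ had smaller rank, then $x$ would lie in $N_j(z)\cap B_j$, which is impossible. Thus all edges of a clique in $\Lambda$ have the same rank. Its vertices then lie in different parts of one block, so $\Lambda$ is $K_{s+1}$-free.

In a triangle of $G$, two edges are of the same kind, say the first. The ends of the third edge then have close first coordinates, so that edge is not of the second kind. Hence all edges of a clique in $G$ are of one kind, and the clique projects injectively to a clique in $\Lambda^1$ or $\Lambda^2$.
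\end{proof}

Put $g=64s^2+1$ and $\eta=1/(16s^2g^3)$. We call a system \emph{sparse} if it satisfies the following two conditions.
\begin{itemize}
\item[(S1)] Every star has at most $5As^2pM$ labels.
\item[(S2)] If $X$ is a set of labels with $2\leq|X|\leq g$, no two of which share a block, then fewer than $8|X|$ labels $u$ satisfy $|N(u)\cap X|\geq2$.
\end{itemize}

\begin{lemma}\label{lem:sparse}
With high probability a system is sparse.
\end{lemma}

\begin{proof}
By the tail bounds, with high probability every label lies in at most $2AsL$ blocks and every block has at most $2sM/m$ labels. This gives (S1).

Suppose that (S2) fails for $X$, and take $a=8|X|$ of the offending labels $u$. None of them is in $X$, as no two labels of $X$ share a block. For each of them choose two blocks containing it and containing different labels of $X$. These two blocks are distinct. If $d\leq 2a$ blocks are chosen in total, we have exhibited $d+2a$ distinct memberships of a label in a block. There are boundedly many patterns, and the expected number of configurations of each pattern is at most
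$$M^{|X|+a}b^d(s/m)^{d+2a}=M^{|X|}(M/m^2)^aL^{O(1)}=m^{-|X|/4}L^{O(1)}=o(1).\qedhere$$
\end{proof}

\begin{lemma}\label{lem:close}
In a sparse system, let $\nu$ be a probability measure on the labels with $\nu(N(u))\leq\eta$ for all $u$. Then two independent samples from $\nu$ are close with probability at most $1/(2s^2)$.
\end{lemma}

\begin{proof}
Take independent samples $y_1,\dots,y_g$. The probability that $y_j\in N(y_i)$ for some $i<j$ is at most $\binom g2\eta$. If $y_j\notin N(y_i)$, then by (S2) fewer than $16$ stars contain both, and a third sample falls into one of them with probability at most $16\eta$. Therefore, with probability at least $1-\binom g2\eta-16\binom g3\eta\geq1-4g^3\eta$, the samples are distinct, no two share a block, and no three lie in a star.

In that case different close pairs of samples lie in different stars, so (S2) shows that there are fewer than $8g$ close pairs. Taking expectations, a given pair is close with probability at most
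$$\frac{8g}{\binom g2}+4g^3\eta=\frac1{4s^2}+\frac1{4s^2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key} for $t=s+1$]
Let $\cC$ consist of the sets $N^1(u)\times[M]$ and $[M]\times N^2(u)$ for $u\in[M]$. Let $\cD$ consist of all products $X_1\times X_2$ with $|X_1|=|X_2|=m$. If both systems are sparse, the first two properties hold, because $|\cD|\leq m^{4m}$ and the members of $\cD$ have density $m^{-3/2}$.

Call a set $S\subset[M]^2$ of size $m$ \emph{spread} if no member of $\cC$ contains more than $\eta m$ of its elements. A set which lies in no member of $\cD$ has $m$ elements with distinct first coordinates or $m$ elements with distinct second coordinates. So it suffices to show that, with high probability, every spread set of either type contains a $K_s$.

Fix $S$ of size $m$ with distinct first coordinates, and let $P$ be the set of these coordinates. Expose the second system, and then the blocks of the first system in order. Call step $j$ \emph{healthy} if, just before $B_j^1$ is exposed, the following hold:
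\begin{itemize}
\item all the sets $N_j^1(u)$ have size at most $5As^2pM$;
\item at most $m^2/s^2$ ordered pairs in $S^2$ have $j$-close first coordinates or close second coordinates.
\end{itemize}
If both systems are sparse and $S$ is spread, then Lemma \ref{lem:close}, applied to the two coordinates of a uniform element of $S$, shows that every step is healthy.

At a healthy step, at least $m^s/2$ ordered $s$-tuples from $S$ contain no pair of the sort just described. Take such a tuple, with first coordinates $y_1,\dots,y_s$. Consider the event that $y_i$ falls into the $i$th part of $B_j^1$ for each $i$, and that no other label of $P\cup\bigcup_iN_j^1(y_i)$ falls into $B_j^1$. This set has at most $2m$ labels, since $pM=o(m)$. The event therefore has probability at least $m^{-s}(1-s/m)^{2m}\geq m^{-s}e^{-3s}$. If it occurs, the tuple is a $K_s$ in $G$. The events belonging to different tuples are disjoint, so a healthy step creates a $K_s$ in $S$ with conditional probability at least $e^{-3s}/2$.

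Hence the probability that all steps are healthy and $S$ is $K_s$-free is at most $\exp(-be^{-3s}/2)=m^{-5m}$. There are at most $m^{4m}$ choices of $S$, and distinct second coordinates are treated symmetrically. A union bound, together with Lemmas \ref{lem:free1} and \ref{lem:sparse}, finishes the proof.
\end{proof}

\subsection{The pair $(2,4)$}\label{sec:K4}

Here we use Chen's binary tree of projective planes \cite{Chen26}. The construction is his, with different parameters. So are the arguments for Lemmas \ref{lem:free2} and \ref{lem:noedge} and the classification of hits in Lemma \ref{lem:patch}, which we include for completeness. The difference is that our graph has far more vertices than an extremal Ramsey graph, so it does have large independent sets. We show that they are accounted for by few containers.

Let $h=\lceil5\log_2m\rceil$ and $V(G)=\{0,1\}^h$. A binary string $w$ of length $l\leq h$ is a \emph{node} of depth $l$, and we identify it with the set of vertices extending it. If $l<h$, its \emph{sides} are $w0$ and $w1$. For $0\leq l\leq h$, let $Q_l$ be the largest power of $2$ not exceeding $2^{-l/20}/p$, and put
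$$M_l=Q_l^2+Q_l+1,\qquad \rho_l=\frac{1}{100(l+1)^2},\qquad T_l=Km2^{-l/40},\qquad T=60^{301}T_0.$$
Here $K$ is an absolute constant, chosen so that $K\geq64\cdot2^{-l/40}\rho_l^{-2}$ for all $l\geq 0$. Note that $Q_l\geq m^{0.74}$, $T_l\geq m^{0.87}$ and $T=O(m)$.

At each depth $l<h$, every vertex $x$ receives a \emph{label} in the projective plane of order $Q_l$. This is a uniformly random point if the $(l+1)$st digit of $x$ is $0$, and a uniformly random line otherwise. In addition, $x$ \emph{marks} each of the $Q_l+1$ elements incident with this label with probability $\rho_l$. All these choices are independent.

Let $x$ and $y$ lie in a node of depth $l$, and let $a<l$. Their labels at depth $a$ are both points or both lines. We say that $x,y$ \emph{collide} at $a$ if these labels are equal. They have a \emph{hit} at $a$ if the labels are distinct and both vertices mark the unique element incident with the two labels. Suppose now that $x$ and $y$ are on opposite sides of a node of depth $l$. The pair is \emph{available} if it has no collision and at most one hit at the depths $a<l$. It is an edge of $G$ if it is available, the two labels at depth $l$ are incident, and each vertex marks the label of the other.

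\begin{lemma}\label{lem:free2}
$G$ is $K_4$-free.
\end{lemma}

\begin{proof}
Take the smallest node containing a given $K_4$, and let $a$ be its depth. Vertices of the clique on the same side have distinct labels at depth $a$. Two points do not lie on two lines, so the clique splits into one vertex and a triangle. The triangle splits at some depth $a'>a$ into one vertex and an edge. This edge has hits at both $a$ and $a'$, a contradiction.
\end{proof}

We next describe the containers. Fix a node $w$ of depth $l$. For each $a<l$, we use duality to regard the labels at depth $a$ of the vertices of $w$ as points. Given a point or a line $\alpha$, let $w[a,\alpha]$ be the set of vertices of $w$ whose label at depth $a$ equals $\alpha$ or lies on $\alpha$, respectively. For distinct $a,a'<l$, a point $P$ and lines $\ell,\ell'$, we call
$$w[a,P]\quad\text{and}\quad w[a,\ell]\cap w[a',\ell']$$
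\emph{thick} sets, and we call $w[a,P]\cap w[a',\ell']$ a \emph{thin} set. A \emph{patch} of depth $l$ is a union of at most $10^5l^6$ thick sets and at most $L^{43}$ thin sets, all from one node of depth $l$. There are at most $m^{10}$ thick and thin sets in total, so there are at most $\exp(L^{45})$ patches.

\begin{lemma}\label{lem:patch}
With high probability the following hold for every $l<h$.
\begin{enumerate}
\item Every patch of depth $l$ has density $O(2^{-l/2}p^2)$.
\item Let $w$ have depth $l$, and let $U\subset w0$ and $V\subset w1$ have size $T_l$. If fewer than half of the pairs in $U\times V$ are available, then some patch of depth $l$ contains at least $T_l/8$ vertices of $U\cup V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a<l$ we have $Q_a\geq2^{-l/20}/(2p)$. So the size of a thick set is binomial with mean at most $4\cdot2^{h-9l/10}p^2$, and that of a thin set has mean at most $8\cdot2^{h-17l/20}p^3$. With high probability none of these sizes exceeds twice its bound by more than $30L$. As $2^{h-l/2}p^2\geq m^{1/2}$ and $L^{43}p=o(1)$, the first assertion follows.

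For the second, let $Z=U\cup V$ and let $x,y$ be independent uniform elements of $Z$. Put $\sigma=L^{-8}$ and $\tau=L^{-20}$, and fix $a<l$. The \emph{mass} of a point is the probability that it is the label of $x$ at depth $a$. Call a point \emph{heavy} if its mass exceeds $\tau$. For a set of points $F$, let $\lambda(F)$ be the total mass of its non-heavy points. Call a line $\ell$ \emph{rich} if $\lambda(\ell)\geq\sigma$, and \emph{very rich} if $\lambda(\ell)\geq\rho_a$. Note that $\rho_a\geq L^{-3}$.

Two lines share only one point, so the $\lambda$-values of any $j$ lines sum to at most $1+\binom j2\tau$. Taking $j=\lceil2/\sigma\rceil$, we see that there are at most $2/\sigma$ rich lines and that their $\lambda$-values sum to at most $2$. In particular, there are at most $2/\rho_a$ very rich lines.

For $v\in Z$ with label $P$ at depth $a$, and a line $\ell\ni P$ which is not rich, give the pair $(v,\ell)$ the weight $\lambda(\ell\setminus\{P\})/|Z|$. The weights sum to at most $1$, and each is at most $\sigma/|Z|$. Let $Y$ be the total weight of the pairs in which $v$ marks $\ell$. Conditionally on all the labels,
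$$\mathbb{P}(Y\geq2\rho_a)\leq\exp\left(-\rho_a|Z|/3\sigma\right)\leq\exp(-L^4|Z|).$$
There are $m^{O(|Z|)}$ choices of $w$, $a$ and $Z$. So with high probability $Y<2\rho_a$ for all of them, and we assume this from now on.

Call a hit of $x,y$ at depth $a$ \emph{ordinary} if one of the following holds for the line through their labels:
\begin{itemize}
\item the line is not rich, and at least one of the two labels is not heavy;
\item the line is rich but not very rich, and neither label is heavy.
\end{itemize}
The first case has probability at most $2Y\leq4\rho_a$. The second has probability at most $\sum\lambda(\ell)^2\leq2\rho_a$, where the sum is over the lines that are rich but not very rich. A collision at a point of mass less than $\rho_a$ has probability at most $\rho_a$. Altogether these events have probability at most $7\sum_a\rho_a<1/8$.

Suppose that none of them occurs, and that $x,y$ are on opposite sides and unavailable. In a hit which is not ordinary, either both labels are heavy or their line is rich, and if neither label is heavy then the line is very rich. Hence at least one of $x$ and $y$ has one of the following properties:
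\begin{itemize}
\item at some depth $a$, its label has mass at least $\rho_a$;
\item at two different depths, its label lies on a very rich line;
\item at one depth its label is heavy, and at another its label is heavy or lies on a rich line.
\end{itemize}
The vertices of $w$ with one of the first two properties are covered by at most
$$\sum_{a<l}\frac1{\rho_a}+\Big(\sum_{a<l}\frac2{\rho_a}\Big)^2\leq10^5l^6$$
thick sets. Every point lies on a line, so those with the third property are covered by at most $h^2\tau^{-1}(\tau^{-1}+2/\sigma)\leq L^{43}$ thin sets. Let $X$ be the resulting patch.

If fewer than half of the pairs in $U\times V$ are available, then with probability more than $1/4$ the vertices $x,y$ are on opposite sides and unavailable. Thus $1/4\leq1/8+2|X\cap Z|/|Z|$, which gives $|X\cap Z|\geq T_l/8$.
\end{proof}

Given a set $S$, call a node $w$ of depth $l<h$ \emph{large} if $s_w:=\min(|S\cap w0|,|S\cap w1|)\geq T_l$. Call $S$ \emph{clean} if at each large node at least half of the pairs in $(S\cap w0)\times(S\cap w1)$ are available.

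\begin{lemma}\label{lem:noedge}
With high probability, no clean set of size $T$ is independent.
\end{lemma}

\begin{proof}
Fix $S$ of size $T$; this determines the large nodes. We first show that
\begin{equation}\label{eq:large}
\sum_{w\text{ large}}s_w\geq300\,T.
\end{equation}
At each node designate a side which contains $s_w$ elements of $S$. For $x\in S\cap w$, let $b_w(x)$ count the large nodes contained in $w$ at which $x$ is on the designated side. Put $\Phi(w)=\sum_{x\in S\cap w}60^{-b_w(x)}$.

We claim that $\Phi(w)\leq60T_l$ for every node of depth $l$. This is clear for $l=h$, and we proceed by downward induction. The designated side contributes at most $T_{l+1}$ if $w$ is large, and at most $T_l$ otherwise. So $\Phi(w)\leq60T_{l+1}+T_l\leq60T_l$, as claimed. At the root, convexity now shows that the average of $b_w(x)$ over $S$ is at least $\log_{60}(T/60T_0)=300$. This is \eqref{eq:large}.

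Now let $w$ be a large node of depth $l$. Write $U=S\cap w0$, $V=S\cap w1$, $u=|U|$ and $v=|V|$, and drop the subscript from $Q_l,M_l,\rho_l$. Condition on all choices at smaller depths, and suppose that they make at least half of $U\times V$ available. We claim that
\begin{equation}\label{eq:node}
\mathbb{P}(\text{there is no edge between $U$ and $V$})\leq m^{-s_w/40}.
\end{equation}

At least $v/3$ vertices $y\in V$ have at least $u/4$ available partners in $U$. Fix such a $y$ and $u/4$ of its partners, and expose their labels and marks at depth $l$ one vertex at a time. For a line $\ell$, let $k_\ell$ be the number of distinct points which are labels of exposed partners that mark $\ell$. Put $W=\sum_\ell(1-\rho)^{k_\ell}$. Then $W/M$ is the probability, over the label and marks of $y$, that $y$ is adjacent to no exposed partner.

Suppose that $W\geq Q^{9/5}$ before some step. Let $P$ be the next label, and let $\Sigma=\sum_{\ell\ni P}(1-\rho)^{k_\ell}$. Every line has $Q+1$ points and any two lines meet exactly once. Hence
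$$\mathbb{E}\Sigma=\frac{(Q+1)W}{M}\geq\frac{W}{Q+1},\qquad \mathbb{E}\Sigma^2\leq\frac{W^2+QW}{M},\qquad\operatorname{Var}\Sigma\leq\frac WQ.$$
By Chebyshev's inequality, $\Sigma\geq W/2Q$ except with probability $9Q^{-4/5}$. The point $P$ has not occurred before, except with probability $T/M$. Given both of these events, the marked lines contribute at least $\rho\Sigma/2$ to $\Sigma$, except with probability $\exp(-\rho Q^{4/5}/16)$. Therefore, with probability at least $1-m^{-1/4}$, the step \emph{succeeds}, meaning that it multiplies $W$ by at most $1-\rho^2/4Q$.

The quantity $W$ starts at $M\leq m^2$ and never increases. If it is still at least $Q^{9/5}$ at the end, then at most $8QL/\rho^2\leq T_l/8\leq u/8$ steps have succeeded, by the choice of $K$. So at least $u/8$ steps have failed, which has probability at most $2^um^{-u/32}$. If this happens for none of the vertices $y$, then, given the choices in $U$, each of them independently has no neighbour in $U$ with probability at most $Q^{-1/5}$. The probability in \eqref{eq:node} is thus at most
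$$v2^um^{-u/32}+Q^{-v/15}\leq m^{-s_w/40}.$$

Finally, expose the labels and marks depth by depth. Different nodes of the same depth use independent choices. By \eqref{eq:large} and \eqref{eq:node}, the set $S$ is clean and independent with probability at most $m^{-7T}$. There are at most $(2m^5)^T$ choices of $S$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key} for $(s,t)=(2,4)$]
Take an outcome of $G$ satisfying Lemmas \ref{lem:patch} and \ref{lem:noedge}. It is $K_4$-free by Lemma \ref{lem:free2}. Let $\cD$ be the family of all sets of size $2T$. There are $m^{O(m)}$ of them, and they have density $O(m^{-4})$.

Let $\cC$ consist of all unions of patches which use, for each $l<h$, at most $16T/T_l=O(2^{l/40})$ patches of depth $l$. The density of such a union is
$$O\Big(\sum_{l\geq0}2^{l/40}2^{-l/2}p^2\Big)=O(p^2).$$
It involves $O(2^{h/40})=O(m^{1/8})$ patches, so $|\cC|\leq\exp(O(m^{1/8}L^{45}))\leq e^m$.

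An independent set which lies in no member of $\cD$ has a subset $I$ of size $2T$. We prune $I$ as follows. Suppose that some node $w$, of depth $l$, has sets $U\subset I\cap w0$ and $V\subset I\cap w1$ of size $T_l$ with fewer than half of the pairs in $U\times V$ available. Then take the patch given by Lemma \ref{lem:patch} and delete its vertices from $I$. Repeat this for as long as possible.

A step at depth $l$ deletes at least $T_l/8$ vertices, so there are at most $16T/T_l$ such steps. Hence all the deleted vertices lie in one member of $\cC$. By averaging over subsets of size $T_l$, every subset of what remains is clean. Lemma \ref{lem:noedge} then shows that fewer than $T$ vertices remain. So more than $T\geq m$ vertices of the original set lie in a member of $\cC$.
\end{proof}

\section{Concluding remarks}

The lower bound in Theorem \ref{thm:main} was proved for arbitrary pairs $(s_i,t_i)$. The upper bound used admissibility only through Lemma \ref{lem:key}. Any further pair which satisfies that lemma can therefore be added to the list, and can be combined freely with the pairs already on it.

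No pair with $s\geq3$ and $t\geq s+2$ satisfies the lemma. Indeed, taking $k=1$ would give $f_{s,t}(n)\leq n^{1/(t-s+1)+o(1)}$, whereas Sudakov's lower bound \cite{Sud05} is larger by a power of $n$. For example, $f_{3,5}(n)\geq n^{5/12-o(1)}$. For these pairs the threshold for finding a $K_s$ is no longer the reciprocal of the edge density, and even the exponent is unknown.

The only remaining candidates are the pairs $(2,t)$ with $t\geq5$. For these, Lemma \ref{lem:key} would determine the order of magnitude of $r(t,\ell)$. As reported in \cite{Chen26}, Davis has shown that Brada\v c's construction comes within a factor of $(\log\log\ell)^{t-2}$ of the upper bound, and that over prime fields it can do no better. It would be very interesting to prove Lemma \ref{lem:key} for the pair $(2,5)$.

\end{document}
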